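\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lqq}{\leqslant}
\newcommand{\gqq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Metastability of dynamical systems perturbed by\\
heavy-tailed L\'evy type noise: a proof without exit times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a dynamical system with finitely many local attractors, each carrying an
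ergodic measure, under a small multiplicative L\'evy perturbation with regularly varying
jumps. A theorem of H\"ogele and Pavlyukevich states that on the time scale of the large
jumps the system behaves like a Markov chain on these measures. We give a short,
self-contained proof of both statements of this theorem. The analysis of the first exit
problem is replaced by a pointwise lower bound for the generator, applied to smooth
approximations of the indicators of the domains of attraction. The matching upper bounds
follow because the total probability is at most one. No hyperbolicity is needed. A
smallness condition on the jump coefficient, which is tacit in the original proof, is
stated explicitly in a weaker form, and an example shows that it cannot be omitted.
\end{abstract}

\section{Introduction}

Let the equation $\dot u=f(u)$ in $\RR^d$ have local attractors $K^1,\dots,K^\kappa$ with
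domains of attraction $D^1,\dots,D^\kappa$, and let the time averages of the trajectories
in $D^\iota$ converge to a probability measure $P^\iota$ on $K^\iota$. The stable points
and stable limit cycles of a Morse--Smale system are the basic examples. Under a noise of
small intensity $\e>0$, a trajectory stays near one attractor for a long time and then
passes quickly to another. If the noise has heavy tails, each passage is caused by a single
jump of size comparable to $1/\e$. All passages therefore occur on the same time scale
$1/h_\e$, where $h_\e$ is the rate of such jumps.

H\"ogele and Pavlyukevich \cite[Theorem 2.2]{HP15} made this precise in two statements.
First, on this time scale the index of the current domain converges to a Markov chain $m$.
Second, at a slightly randomized time near $t/h_\e$ the position of the process is
asymptotically distributed according to $P^{m_t}$. The purpose of this article is to give
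a simpler proof of their theorem.

\subsection{The approach through the first exit problem}

The study of small heavy-tailed perturbations goes back to Godovanchuk \cite{Go82}.
Convergence to a Markov chain was proved by Imkeller and Pavlyukevich \cite{IP08} in
dimension one, and by Debussche, H\"ogele and Imkeller \cite{DHI13} for
reaction--diffusion equations. More recently, Wang and Rhee \cite{WR23,WR25} developed an
approach through sample path large deviations for point attractors, which also covers
truncated jumps.

As far as we know, all existing proofs first determine the joint law of the exit time and
the exit location for one domain. For general attractors this is the subject of the
separate article \cite{HP14}. There the noise is split at an $\e$-dependent threshold, its
small part is controlled by exponential martingale inequalities, and the trajectory is
followed from one large jump to the next. In \cite{HP15} this result is transferred to
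reduced domains of attraction, successive exits are concatenated, and a further iteration
yields the second statement.

\subsection{The approach through the generator}

Let $\lL_\e$ be the generator of the perturbed system and $\qQ$ that of the chain. Given
$\eta>0$, we construct explicit compactly supported functions
$\chi^j\approx\ind_{D^j}$ and $u^j$ such that for small $\e$
\begin{equation}\label{eq:key}
h_\e^{-1}\lL_\e\big(\chi^j+h_\e u^j\big)\gqq\sum_{i=1}^\kappa\chi^i\qQ_{ij}-2\eta
\qquad\text{on all of }\RR^d .
\end{equation}
By Dynkin's formula, the expectations of the $\chi^j$ then satisfy the forward equation of
the chain as an approximate inequality. Their sum cannot exceed one, so it is an
approximate equality. Since only a lower bound is required in \eqref{eq:key}, there is
nothing to estimate near the boundaries of the domains or at infinity: the test functions
vanish there, and jumps can only increase them. The only tools are It\^o's formula,
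Gronwall's lemma and basic facts on regular variation.

The ingredients have classical origins. Adding a corrector $h_\e u^j$ is the perturbed
test function method of Kurtz \cite{Ku73} and of Papanicolaou, Stroock and Varadhan
\cite{PSV77}, and our $u^j$ is the one from the usual proof of the mean ergodic theorem.
The functions $\chi^j$ come from a Lyapunov function defined by integration along
trajectories, as in Massera \cite{Ma49}. For diffusions and Markov chains, metastability
has been derived from the generator by Ishii and Souganidis \cite{IS13}, Rezakhanlou and
Seo \cite{RS23}, and Landim, Marcondes and Seo \cite{LMS21}, who use parabolic, Poisson
and resolvent equations, respectively. We use none of these results. Our contribution is
the construction behind \eqref{eq:key}, together with the observation that this one-sided
bound suffices.

\section{Object of study and main result}

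\subsection{Deterministic dynamics}

Let $f\in\cC^2(\RR^d,\RR^d)$ be globally Lipschitz continuous, so that $\dot u=f(u)$
generates a $\cC^2$ flow $(\vp_t)_{t\in\RR}$. We write $P(\psi)=\int\psi\,dP$ and denote
by $B_\delta(M)$ the open $\delta$-neighborhood of a set $M$.

\medskip
\noindent\textbf{(D)} The flow has the following properties.
\begin{enumerate}
\item It has local attractors $K^1,\dots,K^\kappa$ with domains of attraction
$D^1,\dots,D^\kappa$. Thus the $K^\iota$ are compact, the $D^\iota\supset K^\iota$ are
open and disjoint, all these sets are invariant under $\vp_t$, $t\in\RR$, and
$\dist(\vp_t(x),K^\iota)\to0$ as $t\to\infty$, uniformly on compact subsets of $D^\iota$.
\item There are probability measures $P^\iota$ on $K^\iota$ such that for each
$\psi\in\cC_b(\RR^d)$
\begin{equation}\label{eq:ergodic}
\lim_{T\to\infty}\frac1T\int_0^T\psi(\vp_t(x))\,dt=P^\iota(\psi),
\end{equation}
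uniformly on compact subsets of $D^\iota$.
\end{enumerate}
We put $K=K^1\cup\dots\cup K^\kappa$.

\subsection{The random perturbation}

Let $Z$ be a L\'evy process in $\RR^k$ with generating triplet $(A,\nu,b)$, Brownian part
$A^{1/2}B$, Poisson random measure $\nN$ and compensated measure $\widetilde\nN$. For
$\e\in(0,1)$ we study the equation
\begin{equation}\label{eq:sde}
\begin{aligned}
dX^\e_t={}&f(X^\e_t)\,dt+\e H(X^\e_t)b\,dt+\e F(X^\e_t)\,d(A^{1/2}B_t)\\
&+\int_{\|z\|\lqq1}G(X^\e_{t-},\e z)\,\widetilde\nN(dt,dz)
+\int_{\|z\|>1}G(X^\e_{t-},\e z)\,\nN(dt,dz).
\end{aligned}
\end{equation}
We use the notation
\[
h(r)=\nu(\|z\|\gqq r),\qquad h_\e=h(1/\e),\qquad
v_\e(x)=\int_{\|z\|\lqq1}\|G(x,\e z)\|^2\,\nu(dz).
\]

\noindent\textbf{(S.1) Regular variation.} There are $\alpha>0$ and a non-zero measure
$\mu$ on $\RR^k\setminus\{0\}$, finite outside every neighborhood of $0$, such that
$\mu(aE)=a^{-\alpha}\mu(E)$ for $a>0$ and
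\[
\mu_\e(E):=h_\e^{-1}\nu(E/\e)\to\mu(E),\qquad\e\to0,
\]
for all Borel sets $E$ with $0\notin\overline E$ and $\mu(\partial E)=0$.

\medskip
\noindent\textbf{(S.2) Well-posedness.} The maps $F,H\colon\RR^d\to\RR^{d\times k}$ and
$G\colon\RR^d\times\RR^k\to\RR^d$ are continuous and $v_\e$ is locally bounded. Equation
\eqref{eq:sde} has a unique strong c\`adl\`ag solution up to its explosion time, and this
solution is a Markov process.

\medskip
\noindent\textbf{(S.3) Smallness.} We have $G(\cdot,0)=0$, and $v_\e\to0$ locally
uniformly as $\e\to0$. Near the attractors this holds with some power rate: there are
$\gamma,\delta,L>0$ such that
\begin{equation}\label{eq:rate}
\|G(x,z)\|\lqq L\|z\|^\gamma,\qquad v_\e(x)\lqq L\e^\gamma
\qquad\text{for }x\in B_\delta(K),\ \|z\|\lqq1,\ \e\in(0,1).
\end{equation}

After a possible explosion the process is sent to a cemetery point, at which all functions
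are set to zero. Decreasing $\gamma$ if necessary, we assume that
$\gamma<\min\{\alpha,1\}$.

We record what is needed from (S.1). By self-similarity, spheres centered at $0$ are
$\mu$-null. Hence $h$ is regularly varying with index $-\alpha$, and for each $a>0$ we have
$\mu_\e\to\mu$ weakly as finite measures on $\{\|z\|>a\}$. As $R\to\infty$, the product
$R^qh(R)$ tends to $0$ for $q<\alpha$ and to $\infty$ for $q>\alpha$. In the latter case
$\int_1^Rr^{q-1}h(r)\,dr\sim R^qh(R)/(q-\alpha)$ by Karamata's theorem
\cite[Section 1.5]{BGT87}. Fubini's theorem gives
$\int_{1<\|z\|\lqq R}\|z\|^q\,\nu(dz)\lqq h(1)+q\int_1^Rr^{q-1}h(r)\,dr$ for all $q>0$.
Therefore, for $q>\alpha$,
\begin{equation}\label{eq:karamata}
\int_{\|z\|>1}\|z\|^\gamma\,\nu(dz)<\infty,\qquad
\e^q=o(h_\e),\qquad
\int_{1<\|z\|\lqq1/\e}\|\e z\|^q\,\nu(dz)=O(h_\e).
\end{equation}

\subsection{The main result and an example}

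For Borel sets $E\subset\RR^d$ let
\[
Q^i(E)=\int_{K^i}\mu\big(\{z\colon y+G(y,z)\in E\}\big)\,P^i(dy),
\]
and define the matrix $\qQ$ by $\qQ_{ij}=Q^i(D^j)$ for $j\neq i$ and
$\qQ_{ii}=-Q^i((D^i)^c)$. Its entries are finite, because $y+G(y,z)\in D^i$ for all
$y\in K^i$ once $\|z\|$ is small enough.

\begin{thm}[H\"ogele and Pavlyukevich]\label{thm:main}
Assume \emph{(D)}, \emph{(S.1--3)} and
\begin{equation}\label{eq:separatrix}
Q^i\Big(\RR^d\setminus\bigcup_{j=1}^\kappa D^j\Big)=0,\qquad i=1,\dots,\kappa .
\end{equation}
Then the rows of $\qQ$ sum to zero, so that $\qQ$ generates a Markov chain $m$ on
$\{1,\dots,\kappa\}$. For every index $\iota_0$ and every $x\in D^{\iota_0}$ the following
statements hold.
\begin{enumerate}
\item For all $N\gqq1$, $0<s_1<\dots<s_N$ and $\iota_1,\dots,\iota_N\in\{1,\dots,\kappa\}$,
\[
\lim_{\e\to0}\PP_x\big(X^\e_{s_1/h_\e}\in D^{\iota_1},\dots,
X^\e_{s_N/h_\e}\in D^{\iota_N}\big)
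=\PP_{\iota_0}(m_{s_1}=\iota_1,\dots,m_{s_N}=\iota_N).
\]
\item Suppose that $\sigma$ is uniform on $[-1,1]$ and independent of $Z$, and that
$r_\e\to0$ and $r_\e/h_\e\to\infty$. Then for all $\psi\in\cC_b(\RR^d)$, $0<s<t$ and
$\iota$ with $\PP_{\iota_0}(m_s=\iota)>0$,
\[
\lim_{\e\to0}\EE_x\Big[\psi\big(X^\e_{(t+\sigma r_\e)/h_\e}\big)\,\Big|\,
X^\e_{s/h_\e}\in D^\iota\Big]
=\EE_{\iota_0}\big[P^{m_t}(\psi)\,\big|\,m_s=\iota\big].
\]
\end{enumerate}
Both limits are uniform for $x$ in compact subsets of $D^{\iota_0}$.
\end{thm}

The condition $\PP_{\iota_0}(m_s=\iota)>0$ only says that the right-hand side in
statement~2 is defined.

\begin{rem}
The hypotheses compare with those of \cite{HP15} as follows.
\begin{enumerate}
\item Hypothesis (D) is weaker than (D.1) there. We drop hyperbolicity, transversality and
the sets with inward pointing vector field. We also require \eqref{eq:ergodic} only for
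continuous $\psi$, as in the introduction of \cite{HP15}. (The formal hypothesis there is
written for all bounded measurable $\psi\gqq0$, which cannot be intended, since it fails
for $\psi=\ind_{K^c}$.)
\item Hypothesis (S.1) is the same. Hypothesis (S.2) keeps only the well-posedness which
\cite[Proposition 2.1]{HP15} draws from local Lipschitz and growth conditions.
\item Hypothesis (S.3) is not listed in \cite{HP15}, but a stronger condition is used in
the proof. The estimates imported from \cite[Section 3.3]{HP14} treat the integral of
$G(\cdot,\e z)$ over the small jumps like the integral of a bounded process against $\e$
times the small jump part of $Z$. This amounts to the bound $\|G(x,z)\|\lqq C\|z\|$ for
small $z$, locally uniformly in $x$, which implies (S.3). Without (S.3) the theorem is
false, even if $G(\cdot,0)=0$; see Section~\ref{sec:counter}.
\end{enumerate}
\end{rem}

\begin{exa}
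Let $\Phi\colon\RR^d\to\RR^{d\times k}$ be Lipschitz continuous. The It\^o equation with
noise coefficient $\Phi$ has $G(x,z)=\Phi(x)z$. The Marcus equation has $G(x,z)=y(1)-x$,
where $\dot y=\Phi(y)z$ and $y(0)=x$. In both cases $\|G(x,z)\|\lqq C(1+\|x\|)\|z\|$ for
$\|z\|\lqq1$, so (S.3) holds. The proof below uses only that the drift $\e Hb$ is locally
uniformly $O(\e)$. Stratonovich and Marcus correction terms, which are $O(\e^2)$, may
therefore be added to it.
\end{exa}

\section{Proof}

\subsection{Preliminary results on the generator}

Let $S^\e_tg(x)=\EE_x\,g(X^\e_{t/h_\e})$ be the semigroup on the time scale $1/h_\e$. For
$u\in\cC_b^2(\RR^d)$ put $\lL_0u=\langle f,\nabla u\rangle$ and
\begin{align*}
\lL_\e u(x)={}&\lL_0u(x)+\e\langle H(x)b,\nabla u(x)\rangle
+\frac{\e^2}2\tr\big(F(x)AF(x)^*\nabla^2u(x)\big)\\
&+\int\Big(u(x+G(x,\e z))-u(x)-\langle\nabla u(x),G(x,\e z)\rangle
\ind_{\{\|z\|\lqq1\}}\Big)\nu(dz).
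\end{align*}
We use three standard properties.
\begin{enumerate}
\item[(a)] \emph{If $u$ has a global minimum at $x$, then $\lL_\e u(x)\gqq0$.} Indeed,
every term is then non-negative.
\item[(b)] \emph{$\lL_\e u\to\lL_0u$ locally uniformly as $\e\to0$.} By Taylor's formula
the integral is bounded in absolute value by
$Cv_\e(x)+C\int_{\|z\|>1}(\|G(x,\e z)\|\wedge1)\,\nu(dz)$. This tends to $0$ locally
uniformly by (S.3), the continuity of $G$ and dominated convergence.
\item[(c)] \emph{If $u\in\cC_c^2(\RR^d)$ and $h_\e^{-1}\lL_\e u\gqq g$ for a bounded Borel
function $g$, then $S^\e_tu\gqq u+\int_0^tS^\e_\tau g\,d\tau$.} To see this, stop $X^\e$
on leaving a ball $B_R(0)\supset\supp u$. On this ball $\lL_\e u$ is bounded, so Dynkin's
formula applies. Insert the lower bound and let $R\to\infty$, using that $u$ vanishes at
the exit position.
\end{enumerate}

The geometry of a domain of attraction enters only through a Lyapunov function. Its short
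construction is given in the Appendix.

\begin{lem}\label{lem:lyapunov}
For each $j$ there is a function $W^j\in\cC^2(D^j,[0,\infty))$ with compact sublevel sets
and $\lL_0W^j\lqq-W^j$, which vanishes near $K^j$ and is positive outside $B_\delta(K^j)$.
\end{lem}

Fix an integer $p\gqq3$ with $\gamma p>2\alpha$, and a smooth non-decreasing function
$\theta$ on $[0,\infty)$ with $\theta(s)=s$ for $s\lqq2$ and $\theta(s)=\theta(3)$ for
$s\gqq3$. For $n\gqq1$ let $w^j_n=\theta(W^j/n)$ on $D^j$ and $w^j_n=\theta(3)$ elsewhere.
This function is constant outside a compact subset of $D^j$, so it belongs to
$\cC_b^2(\RR^d)$. We define
\[
\chi^j_n=\big(1-(w^j_n)^p\big)_+^3 .
\]
Then $\chi^j_n$ is a $\cC^2$ function with values in $[0,1]$ and compact support in $D^j$.
In particular $\sum_j\chi^j_n\lqq1$. Moreover, $\chi^j_n=1$ on $\{W^j=0\}$, and
$\chi^j_n\to1$ uniformly on compact subsets of $D^j$ as $n\to\infty$. Finally, we fix
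compact neighborhoods $U^i$ of $K^i$ in the interior of $\{W^i=0\}$ and put
$U=\bigcup_iU^i$.

\begin{lem}\label{lem:cutoff}
Let $\chi=\chi^j_n$.
\begin{enumerate}
\item There is $c=c(n)>0$ such that $h_\e^{-1}\lL_\e\chi\gqq-c\chi$ on $\RR^d$ for all
small $\e$.
\item As $\e\to0$, the functions $h_\e^{-1}\lL_\e\chi$ converge uniformly on $U$ to the
continuous function
\[
J\chi(x)=\int\big(\chi(x+G(x,z))-\chi(x)\big)\,\mu(dz).
\]
Furthermore, $P^i(J\chi^j_n)\to\qQ_{ij}$ as $n\to\infty$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Write $w=w^j_n$ and $V=w^p$. The constants $C$ may depend on $n$, but not on $x$ or
$\e$. Since $v\mapsto(1-v)_+^3$ is convex, the function
$y\mapsto\chi(y)+3(1-V(x))_+^2V(y)$ has a global minimum at $y=x$. By (a),
\begin{equation}\label{eq:convex}
\lL_\e\chi\gqq-3(1-V)_+^2\,\lL_\e V .
\end{equation}
The right-hand side vanishes outside the compact set $\{w\lqq1\}$, and on this set
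$\lL_0V\lqq-w^p$ by Lemma~\ref{lem:lyapunov}. Let $O=\{w<1/2\}\cap B_\delta(K^j)$. On the
compact set $\{w\lqq1\}\setminus O$ we have $w>0$, so (b) gives $\lL_\e V\lqq0$ there for
small $\e$. Hence $\lL_\e\chi\gqq0$ outside $O$. On $O$ we have $\chi\gqq1/2$, so by
\eqref{eq:convex} it remains to show that $\lL_\e V\lqq Ch_\e$ on $O$.

The first two derivatives of $V$ are bounded by $Cw^{p-2}$, and $w$ is Lipschitz
continuous. Thus
\[
\|\nabla V(x+y)\|+\|\nabla^2V(x+y)\|\lqq C\big(w(x)^{p-2}+\|y\|^{p-2}\big).
\]
In the jump integral we use Taylor's formula for $\|z\|\lqq1$, the mean value theorem for
$1<\|z\|\lqq1/\e$, and the boundedness of $V$ for $\|z\|>1/\e$. With
$q=\gamma(p-1)>\alpha$, the bounds \eqref{eq:rate} and then \eqref{eq:karamata} give on $O$
\begin{align*}
|\lL_\e V-\lL_0V|
&\lqq C\Big(\e^\gamma w^{p-2}+\e^q
+\int_{1<\|z\|\lqq1/\e}\big(w^{p-2}\|\e z\|^\gamma+\|\e z\|^q\big)\,\nu(dz)+h_\e\Big)\\
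&\lqq C\e^\gamma w^{p-2}+Ch_\e .
\end{align*}
The term $\lL_0V\lqq-w^p$ absorbs the first summand unless $w^2<C\e^\gamma$. Consequently
\[
\lL_\e V\lqq w^{p-2}(C\e^\gamma-w^2)+Ch_\e\lqq(C\e^\gamma)^{p/2}+Ch_\e=O(h_\e),
\]
because $\gamma p/2>\alpha$.

2. Since $G$ is continuous and $G(\cdot,0)=0$, there is $a>0$, independent of $n$, such
that $x+G(x,z)\in\{W^i=0\}$ whenever $x\in U^i$ and $\|z\|\lqq a$. The function $\chi$ is
constant on $\{W^i=0\}$. So for $x\in U$ only the large jumps contribute:
\[
h_\e^{-1}\lL_\e\chi(x)=\int_{\|z\|>a}\big(\chi(x+G(x,z))-\chi(x)\big)\,\mu_\e(dz).
\]
The integrand is bounded and continuous in $(x,z)$. If $x_\e\to x$ in $U$, then
$\delta_{x_\e}\otimes\mu_\e\to\delta_x\otimes\mu$ weakly on $U\times\{\|z\|>a\}$, and
hence $h_\e^{-1}\lL_\e\chi(x_\e)\to J\chi(x)$. As $U$ is compact, the convergence is
uniform and the limit is continuous. Finally, $\chi^j_n\to\ind_{D^j}$ pointwise and
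$\mu(\|z\|>a)<\infty$, so by dominated convergence
\[
P^i(J\chi^j_n)\to
\iint\big(\ind_{D^j}(y+G(y,z))-\ind_{D^j}(y)\big)\,\mu(dz)\,P^i(dy)=\qQ_{ij}.
\qedhere
\]
\end{proof}

The next lemma replaces a non-negative function by its averages over the attractors. It
serves for both statements of the theorem.

\begin{lem}\label{lem:average}
Let $\psi_\e\colon\RR^d\to[0,\infty)$ converge uniformly on $U$ to a continuous function
$\psi$. For all $n\gqq1$ and $\eta>0$ there is a non-negative $u\in\cC_c^2(\RR^d)$ such
that for all small $\e$
\[
\psi_\e+\lL_\e u\gqq\sum_{i=1}^\kappa P^i(\psi)\,\chi^i_n-\eta\qquad\text{on }\RR^d .
\]
\end{lem}

\begin{proof}
Choose a smooth function $\bar\psi\gqq0$ supported in $U$ with $\bar\psi\gqq\psi$ on $K$
and $\bar\psi\lqq\psi+\eta/4$ on $U$. Then $\psi_\e\gqq\bar\psi-\eta/2$ on $\RR^d$ for
small $\e$. The function
\[
u(x)=\int_0^T\Big(1-\frac tT\Big)\bar\psi(\vp_t(x))\,dt
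\]
is non-negative, of class $\cC^2$, and supported in the compact set
$\bigcup_{0\lqq t\lqq T}\vp_{-t}(U)$. Integration by parts gives
\[
\bar\psi+\lL_0u=\frac1T\int_0^T\bar\psi\circ\vp_t\,dt
\gqq\sum_iP^i(\psi)\,\chi^i_n-\frac\eta4
\]
for a sufficiently large $T$, which we fix. The inequality follows from \eqref{eq:ergodic}
on the supports of the $\chi^i_n$, and from $\bar\psi\gqq0$ elsewhere. Lastly,
$\lL_\e u\gqq\lL_0u-\eta/4$ for small $\e$, by (b) on $\supp u$ and by (a) elsewhere.
Adding the three estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The $i$-th row of $\qQ$ has the sum $-Q^i(\RR^d\setminus\bigcup_jD^j)$, which is zero by
\eqref{eq:separatrix}. For Borel functions $g_\e\colon\RR^d\to[0,1]$ and a column vector
$\bar g\in[0,1]^\kappa$ we write $g_\e\rightsquigarrow\bar g$ if, for each $j$, we have
$g_\e\to\bar g_j$ uniformly on compact subsets of $D^j$.

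\paragraph{1. Convergence of the semigroup.}
We claim that
\begin{equation}\label{eq:semigroup}
g_\e\rightsquigarrow\bar g\quad\text{and}\quad0\lqq t_\e\to t
\qquad\text{imply}\qquad
S^\e_{t_\e}g_\e\rightsquigarrow e^{t\qQ}\bar g .
\end{equation}
Fix a compact set $M\subset D^\iota$ and $\eta>0$. Choose $n$ so large that the functions
$\chi^j=\chi^j_n$ satisfy $\chi^\iota\gqq1-\eta$ on $M$ and
$P^i(J\chi^j)\gqq\qQ_{ij}-\eta$ for all $i,j$. By Lemma~\ref{lem:cutoff} we may apply
Lemma~\ref{lem:average} to
\[
\psi_\e=h_\e^{-1}\lL_\e\chi^j+c\chi^j\gqq0,\qquad\psi=J\chi^j+c\chi^j ,
\]
and obtain a function $u^j$. Since $P^i(\chi^j)=\ind_{\{i=j\}}$, the term $c\chi^j$ appears
on both sides and cancels. What remains yields the inequality \eqref{eq:key}, that is
\[
h_\e^{-1}\lL_\e\big(\chi^j+h_\e u^j\big)\gqq\sum_i\chi^i\qQ_{ij}-2\eta .
\]

The following estimates hold for all small $\e$, uniformly in $x\in M$ and $s\in[0,t+1]$,
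with constants $C$ that depend only on $t$ and $\qQ$. Let $\mathbf e_\iota$ be the
$\iota$-th unit row vector, and define row vectors $\pi(s)$ and $\rho(s)$ by
\[
\pi_j(s)=S^\e_s\chi^j(x),\qquad
\rho(s)=\pi(s)-\mathbf e_\iota-\int_0^s\pi(\tau)\qQ\,d\tau .
\]
Property (c) and \eqref{eq:key} give
\[
\rho_j(s)\gqq-\eta-h_\e\|u^j\|_\infty-2\eta s\gqq-C\eta,\qquad j=1,\dots,\kappa .
\]
On the other hand, the rows of $\qQ$ sum to zero, so
\[
\sum_j\rho_j(s)=\sum_j\pi_j(s)-1\lqq0 .
\]
Together these two facts imply $\|\rho(s)\|\lqq C\eta$ and $1-\sum_j\pi_j(s)\lqq C\eta$.
By Gronwall's lemma, $\|\pi(s)-\mathbf e_\iota e^{s\qQ}\|\lqq C\eta$.

For small $\e$ we have $|g_\e-\bar g_j|\lqq\eta$ on $\supp\chi^j$, and hence
$|g_\e-\sum_j\bar g_j\chi^j|\lqq\eta+1-\sum_j\chi^j$ on $\RR^d$. Applying $S^\e_s$ we get
$|S^\e_sg_\e(x)-\pi(s)\bar g|\lqq C\eta$, and therefore
\[
\big|S^\e_sg_\e(x)-(e^{s\qQ}\bar g)_\iota\big|\lqq C\eta .
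\]
We take $s=t_\e$. As $\eta$ is arbitrary, \eqref{eq:semigroup} follows.

\paragraph{2. Finite dimensional distributions.}
By the Markov property, the probability in statement~1 equals
\[
S^\e_{s_1}\Big(\ind_{D^{\iota_1}}S^\e_{s_2-s_1}\big(\ind_{D^{\iota_2}}\cdots
S^\e_{s_N-s_{N-1}}\ind_{D^{\iota_N}}\big)\Big)(x).
\]
If $g_\e\rightsquigarrow\bar g$, then
$\ind_{D^i}g_\e\rightsquigarrow(\ind_{\{j=i\}}\bar g_j)_j$. So $N$ applications of
\eqref{eq:semigroup} give the limit
$\prod_{l=1}^N(e^{(s_l-s_{l-1})\qQ})_{\iota_{l-1}\iota_l}$, where $s_0=0$. This proves
statement~1.

\paragraph{3. The position at a randomized time.}
By linearity we may assume that $0\lqq\psi\lqq1$. We first show that
\begin{equation}\label{eq:window}
g_\e:=\frac1{2r_\e}\int_0^{2r_\e}S^\e_\tau\psi\,d\tau
\rightsquigarrow\big(P^j(\psi)\big)_j .
\end{equation}
Fix $j$, $n$ and $\eta>0$. Lemma~\ref{lem:average} with $\psi_\e=\psi$ provides $u\gqq0$
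such that $\lL_\e u\gqq P^j(\psi)\chi^j_n-\psi-\eta$ for small $\e$. Also
$S^\e_\tau\chi^j_n\gqq\chi^j_n-c\tau$, by part~1 of Lemma~\ref{lem:cutoff} and (c).
Applying (c) to $h_\e u$ at the time $2r_\e$, we thus obtain
\[
g_\e\gqq P^j(\psi)\big(\chi^j_n-2cr_\e\big)-\eta-\frac{h_\e}{2r_\e}\|u\|_\infty .
\]
Let $\e\to0$, and then $\eta\to0$ and $n\to\infty$. This gives
$\liminf_{\e\to0}\inf_Mg_\e\gqq P^j(\psi)$ for every compact $M\subset D^j$. The same
argument applies to $1-\psi$, whose time average is at most $1-g_\e$. This gives the
matching upper bound and proves \eqref{eq:window}.

We now integrate over $\sigma$, use the Markov property, and apply \eqref{eq:semigroup}
twice:
\begin{align*}
\EE_x\Big[\psi\big(X^\e_{(t+\sigma r_\e)/h_\e}\big)\,
\ind_{D^\iota}\big(X^\e_{s/h_\e}\big)\Big]
&=S^\e_s\big(\ind_{D^\iota}S^\e_{t-s-r_\e}g_\e\big)(x)\\
&\longrightarrow(e^{s\qQ})_{\iota_0\iota}\sum_j(e^{(t-s)\qQ})_{\iota j}P^j(\psi).
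\end{align*}
Division by $\PP_x(X^\e_{s/h_\e}\in D^\iota)\to(e^{s\qQ})_{\iota_0\iota}>0$ yields
statement~2. All limits obtained from \eqref{eq:semigroup} are uniform on compact subsets
of $D^{\iota_0}$, so the theorem is proved.\hfill$\square$

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:lyapunov}}

Take a compact neighborhood $\Gamma\subset D^j\cap B_\delta(K^j)$ of $K^j$ and a smooth
function $\beta\colon\RR^d\to[0,1]$ which equals $0$ near $K^j$ and $1$ outside $\Gamma$.
Put
\[
W^j(x)=\int_0^\infty e^t\beta(\vp_t(x))\,dt,\qquad x\in D^j .
\]
For $x$ in a compact subset of $D^j$, the integrand vanishes after a common time $T$.
Hence $W^j$ is finite and of class $\cC^2$. Let $T$ correspond to $\Gamma$. If $x$ is close
enough to the invariant set $K^j$, then the integrand also vanishes on $[0,T]$, so
$W^j(x)=0$. Clearly $W^j>0$ outside $\Gamma$. For $s\gqq0$ we have
\[
W^j(\vp_s(x))=e^{-s}\int_s^\infty e^t\beta(\vp_t(x))\,dt\lqq e^{-s}W^j(x),
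\]
which gives $\lL_0W^j\lqq-W^j$. Finally, if $W^j(x)\lqq\lambda$, then the trajectory of $x$
meets $\Gamma$ by the time $\lambda+1$. So $\{W^j\lqq\lambda\}$ is a closed subset of the
compact set $\bigcup_{0\lqq t\lqq\lambda+1}\vp_{-t}(\Gamma)\subset D^j$.\hfill$\square$

\subsection{The smallness condition cannot be omitted}\label{sec:counter}

Let $d=k=1$ and $f(x)=(x-x^3)/(1+x^2)$. The equilibria $-1,0,1$ are hyperbolic, and the
attractors $-1$ and $1$ have the domains $(-\infty,0)$ and $(0,\infty)$. Let $F=H=0$ and
$\nu(dz)=\alpha z^{-1-\alpha}\ind_{\{z>1\}}\,dz$, so that jumps occur at rate one and
$h_\e=\e^\alpha$. Take $G(x,z)=g(|z|)$, where $g\colon[0,\infty)\to[0,1/2]$ is continuous
and non-decreasing, $g(0)=0$, and $g(r)=1/\ln\ln(1/r)$ for small $r>0$.

The conditions on the noise listed in \cite{HP15} hold, and so do all our hypotheses
except the first bound in \eqref{eq:rate}. No single jump leads from $\pm1$ out of its
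domain. Hence \eqref{eq:separatrix} holds and $\qQ=0$, and statement~1 would give
$\PP_{-1}(X^\e_{1/h_\e}<0)\to1$.

However, the process started at $-1$ never goes below $-1$, and once positive it stays
positive. Each jump moves it to the right by at least $g(\e)$, while $|f|\lqq1$ on
$[-1,0]$. It is therefore positive after any unit time interval which contains
$\ell=\lceil3/g(\e)\rceil$ jumps. A given interval does so with probability at least
$e^{-1}\ell^{-\ell}$. This exceeds $\e^{\alpha/2}$ for small $\e$, because
$\ell\ln\ell=o(\ln(1/\e))$. Thus
\[
\PP_{-1}\big(X^\e_{1/h_\e}<0\big)
\lqq\big(1-\e^{\alpha/2}\big)^{\lfloor\e^{-\alpha}\rfloor}\to0 .
\]

\end{document}
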